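\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Mat}{\mathrm{M}_r}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

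\begin{document}

\title[Square presentations and Bass numbers]{Square presentations and\\ the first two Bass numbers of a local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Jorgensen and Leuschke asked whether the canonical module of a non-Gorenstein Cohen--Macaulay local ring always has more relations than generators. A recent theorem of Kimura reduces the question to artinian rings. We answer it for equicharacteristic artinian rings whose canonical trace has small colength; in characteristic zero it suffices that the colength be less than the type minus one. The proof combines a formula for the length of the endomorphism ring of any module with a square presentation matrix and a Cayley--Hamilton theorem for modules of finite length over regular rings. The general case remains open.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Let $(R,\m,k)$ be a Cohen--Macaulay local ring of dimension $d$ with a canonical module $\omega$. The Auslander and Bass classes defined by $\omega$ decide which modules have finite Gorenstein dimensions \cite{CFH}; for Gorenstein injective dimension, Christensen and Sather-Wagstaff \cite{CSW} carried this criterion to all local rings by way of completion. Every module passes these tests exactly when $\omega$ is free, that is, when $R$ is Gorenstein. The failure of $\omega$ to be free is measured by its Betti numbers, which are the Bass numbers of the ring:
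\[
\beta_i(\omega)=\mu^{d+i}(R)=\operatorname{rank}_k\Ext_R^{d+i}(k,R).
\]
The first of them, $\mu^d(R)$, is the type of $R$.

Assume that $R$ is not Gorenstein. It was shown recently that its Bass numbers grow exponentially \cite{Exp}, but this does not decide whether the sequence increases at the first step. Jorgensen and Leuschke \cite[quest.~2.6]{JL} asked whether one always has
\[
\mu^{d+1}(R)>\mu^d(R).
\]
They proved this in codimension two. Further families of rings were treated by Christensen, Striuli, and Veliche \cite{CSV}, and codimension three by Avramov \cite[thm.~4.1]{Av}. The closest earlier result is due to Kimura \cite[thm.~7.1]{Ki}, who proves the inequality for all generically Gorenstein rings. By localization, what is left is the artinian case.

We do not settle that case in full. We prove that a counterexample which contains a field must be far from Gorenstein, in the following sense. The \emph{trace} $\tr(M)$ of an $R$-module $M$ is the sum of the images of all homomorphisms $M\to R$. For an artinian ring, the \emph{residue} $\res R=\ell(R/\tr(\omega))$ is $0$ precisely if $R$ is Gorenstein, and rings of residue at most $1$ are called nearly Gorenstein; see Herzog, Hibi, and Stamate~\cite{HHS}.

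\begin{thmA}
Let $R$ be an artinian local ring of type $r\ge2$ that contains a field, and let $L$ be an integer with $\m^L=0$. The inequality $\mu^1(R)>\mu^0(R)$ holds under each of the following conditions.
\begin{enumerate}
\item[(a)] $\res R\le 2$.
\item[(b)] $\res R\le r-2$, and $(r-2)!$ is invertible in $R$.
\item[(c)] $(L+2r-4)\res R<\ell(R/\m^{r-1})$.
\end{enumerate}
\end{thmA}

\noindent
Theorem~A is a special case of Theorem~\ref{thm:cyclic}, which also applies to semidualizing modules and uses an ideal that may be larger than the trace. Rings of positive dimension are covered in Corollary~\ref{cor:CM}.

If the inequality fails, then $\omega$ is the cokernel of a square matrix, while all its endomorphisms are scalars. Our second result restricts the endomorphism ring of any such cokernel. We write $\Mat(R)$ for the ring of $r\times r$ matrices, $\Tr$ for the trace of a matrix, and $I_j(\xi)$ for the ideal of $j\times j$ minors of a matrix $\xi$.

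\begin{thmB}
Let $R$ be an artinian local ring that contains a field, with $\m^L=0$. Let $r\ge 2$, and let $M$ be the cokernel of an $r\times r$ matrix $\xi$ with entries in $\m$. Set
\begin{gather*}
\fa(\xi)=\{\,\Tr\alpha-\Tr\beta \mid \alpha,\beta\in\Mat(R)\text{ and }\alpha\xi=\xi\beta\,\},\\
\delta(\xi)=\ell(\End_R M)-\ell(R)+\ell(R/\fa(\xi)).
\end{gather*}
The following assertions hold.
\begin{enumerate}
\item[(a)] $\delta(\xi)\ge3$.
\item[(b)] $y^{\delta(\xi)}\in I_{r-1}(\xi)$ for every $y\in\m$.
\item[(c)] $\ell(R/I_{r-1}(\xi))\le(L+2r-4)\,\delta(\xi)$.
\end{enumerate}
\end{thmB}

\noindent
In Section~\ref{sec:square} we use the complex of Gulliksen and Neg\aa rd \cite{GN} to identify $\delta(\xi)$ with a partial Euler characteristic. Reduction to the diagonal, as in Serre \cite[ch.~V]{Se}, then turns it into the rank of a second syzygy over a regular ring of dimension four. The restrictions that this rank imposes are worked out first, in Section~\ref{sec:regular}.

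\section{Modules of finite length over regular rings}
\label{sec:regular}

\noindent
All rings, other than matrix and endomorphism rings, are commutative and noetherian. Length is denoted by $\ell$, and $\beta_i(M)$ is the rank of the $i$th module in a minimal free resolution of $M$.

Part (a) of the next result is the height bound of Eagon and Northcott \cite{EN}. The argument with complementary minors in (c) is in the spirit of Buchsbaum and Eisenbud's first structure theorem \cite{BE}. Part (b) differs from the usual determinantal trick in the degree of the polynomial, which is not the number of generators but the excess of relations over generators.

\begin{prp}\label{prp:regular}
Let $(P,\n)$ be a regular local ring of dimension $c\ge3$, and let $V\ne0$ be a $P$-module of finite length. Set $\delta=\beta_1(V)-\beta_0(V)$.
\begin{enumerate}
\item[(a)] One has $\delta\ge c-1$.
\item[(b)] Every endomorphism of $V$ is annihilated by a monic polynomial of degree $\delta$ with coefficients in $P$.
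\item[(c)] If $\n^NV=0$, then $\beta_0(V)\le N\delta$.
\end{enumerate}
\end{prp}

\begin{proof}
Choose a minimal presentation $\partial\colon F_1\to F_0$ of $V$. Set $b=\beta_0(V)$ and $S=\Ker\partial$. With $\Bbbk$ the field of fractions of $P$, there is an exact sequence
\begin{equation}\label{eq:generic}
0\to S\otimes_P\Bbbk\to F_1\otimes_P\Bbbk\to F_0\otimes_P\Bbbk\to0,
\end{equation}
so $S$ is torsion-free of rank $\delta$. The ideal $I_b(\partial)$ has the same radical as the annihilator of $V$, so it is $\n$-primary.

(a) A proper ideal generated by the maximal minors of a $b\times(b+\delta)$ matrix has height at most $\delta+1$; see \cite{EN}. Thus $c\le\delta+1$.

(b) Lift an endomorphism $y$ of $V$ to endomorphisms $y_0$ of $F_0$ and $y_1$ of $F_1$. The map $y_1$ restricts to an endomorphism $\eta$ of $S$. Let $p(t)$ be the characteristic polynomial of $\eta\otimes_P\Bbbk$; it is monic of degree $\delta$. By \eqref{eq:generic} it is the quotient of the characteristic polynomials of $y_1$ and $y_0$. These are monic polynomials in $P[t]$, so $p(t)$ belongs to $P[t]$ by the division algorithm. As $S$ is torsion-free, the Cayley--Hamilton theorem yields $p(\eta)=0$.

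Since $c\ge3$, dimension shifting gives an isomorphism
\[
\Ext^{c-2}_P(S,P)\cong\Ext^c_P(V,P)
\]
under which the endomorphisms induced by $\eta$ and by $y$ correspond. Hence $p(y)$ induces the zero map on $\Ext^c_P(V,P)$. The functor $\Ext^c_P(-,P)$ is a duality on modules of finite length, so $p(y)=0$.

(c) Let $x$ be an element that annihilates $V$. Choose $\psi\colon F_0\to F_1$ with $\partial\psi=x\operatorname{id}$, and set $\theta=x\operatorname{id}-\psi\partial$. The endomorphism $\theta$ of $F_1$ has image in $S$ and acts on $S$ as multiplication by $x$. Its characteristic polynomial is therefore $t^b(t-x)^\delta$, whence the trace of $\bigwedge^\delta\theta$ is $x^\delta$.

The line $\bigwedge^\delta(S\otimes_P\Bbbk)$ in $\bigwedge^\delta(F_1\otimes_P\Bbbk)$ is spanned by a vector $w$ whose coordinates are, up to sign, the maximal minors of $\partial$. These minors have no common factor in the factorial ring $P$, because $I_b(\partial)$ has height $c\ge 2$. Hence every element of $\bigwedge^\delta F_1$ on that line is a $P$-multiple of $w$. This applies to each column of $\bigwedge^\delta\theta$, so all entries of this matrix lie in $I_b(\partial)$. Taking the trace, one gets
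\[
x^\delta\in I_b(\partial)\subseteq\n^b.
\]
Now take $x=u^N$ with $u\in\n\setminus\n^2$ to obtain $N\delta\ge b$.
\end{proof}

\section{Endomorphisms of modules with square presentations}
\label{sec:square}

\noindent
In this section $R$, $L$, $r$, $\xi$, and $M$ are as in Theorem~B. By Cohen's structure theorem, $R$ is a finite-dimensional algebra over its residue field $k$, and the length of an $R$-module is its dimension over $k$. We start by recalling the resolution of the generic submaximal minors.

\begin{ipg}\label{GN}
Let $X$ be an $r\times r$ matrix of indeterminates, and set
\[
Q=k[X],\qquad I=I_{r-1}(X),\qquad K=Q/I.
\]
The ring $K$ is Cohen--Macaulay of codimension four in $Q$, and it has a graded free resolution
\[
G:\quad 0\to Q(-2r)\to Q(-r-1)^{r^2}\to Q(-r)^{2r^2-2}\to Q(-r+1)^{r^2}\to Q;
\]
see \cite{GN} or \cite[sec.~2.D]{BV}. The rightmost map is $\Mat(Q)\to Q$, given by $\gamma\mapsto\Tr(\adj(X)\gamma)$. Its image is $I$, and its kernel is
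\[
\{\,\alpha X-X\beta\mid\alpha,\beta\in\Mat(Q)\text{ and }\Tr\alpha=\Tr\beta\,\}.
\]
We consider $R$ as a $Q$-algebra via $X\mapsto\xi$; thus $K\otimes_QR=R/I_{r-1}(\xi)$.
\end{ipg}

\begin{lem}\label{lem:formula}
There is an equality
\[
\delta(\xi)=\ell(\Tor^Q_1(K,R))-\ell(\Tor^Q_0(K,R)).
\]
\end{lem}

\begin{proof}
Consider the $R$-linear maps
\begin{align*}
\Theta&\colon\Mat(R)^2\to\Mat(R), & \Theta(\alpha,\beta)&=\alpha\xi-\xi\beta,\\
\pi&\colon\Mat(R)^2\to R, & \pi(\alpha,\beta)&=\Tr\alpha-\Tr\beta.
\end{align*}
The map $\pi$ is surjective, and $\fa(\xi)=\pi(\Ker\Theta)$ by definition. The corresponding trace map over $Q$ is split surjective, so its kernel commutes with base change. The presentation of $I$ in \ref{GN} therefore yields
\[
I\otimes_QR\cong\Mat(R)/\Theta(\Ker\pi).
\]
The kernel of the natural surjection from this module onto $\Coker\Theta$ is isomorphic to $\Mat(R)^2/(\Ker\pi+\Ker\Theta)\cong R/\fa(\xi)$. Hence one has
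\begin{equation}\label{eq:IR}
\ell(I\otimes_QR)=\ell(\Coker\Theta)+\ell(R/\fa(\xi)).
\end{equation}

Next apply $\Hom_R(-,M)$ to the presentation $\xi$. Under the identification of $\Hom_R(R^r,M)$ with $\Mat(R)/\xi\Mat(R)$, the induced map is right multiplication by $\xi$. This gives an exact sequence
\begin{equation}\label{eq:End}
0\to\End_RM\to M^r\to M^r\to\Coker\Theta\to0,
\end{equation}
so $\ell(\Coker\Theta)=\ell(\End_RM)$. Together with \eqref{eq:IR}, this shows that $\delta(\xi)$ equals $\ell(I\otimes_QR)-\ell(R)$. To finish, count lengths in the exact sequence
\[
0\to\Tor_1^Q(K,R)\to I\otimes_QR\to R\to\Tor_0^Q(K,R)\to0.\qedhere
\]
\end{proof}

The next lemma carries out the reduction to the diagonal and records the action of $R$.

\begin{lem}\label{lem:diagonal}
Assume that $k$ is infinite. There exist a regular local $k$-algebra $(P,\n)$ of dimension four with residue field $k$, and a $P$-module $V$ of finite length on which $R$ acts by $P$-linear maps, such that
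\begin{enumerate}
\item[(a)] there are $R$-linear isomorphisms $\Tor_i^P(V,k)\cong\Tor_i^Q(K,R)$ for all $i$; and
\item[(b)] $\n^{L+2r-4}V=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The entries of $U=X-\xi$ form another system of variables for the polynomial ring $R[X]$ over $R$. Thus $R[X]=R[U]$ is a free module of finite rank over the polynomial ring $A=k[U]$. Set $W=R[X]/IR[X]=K\otimes_kR$. The complex $G\otimes_kR$ is a free resolution of $W$ over $R[X]$, and hence over $A$. Setting $U=0$ in this complex yields $G\otimes_QR$. Consequently,
\begin{equation}\label{eq:TorW}
\Tor_i^A(W,k)\cong\Tor_i^Q(K,R)\quad\text{for all }i,
\end{equation}
and these isomorphisms are $R$-linear.

As $K$ is Cohen--Macaulay of dimension $r^2-4$ and $k$ is infinite, there are linear forms $z_1,\dots,z_{r^2-4}$ in $Q$ that form a regular sequence on $K$. Let $\bar A$ be the quotient of $A$ by the forms $z_i(U)$; it is a polynomial ring in four variables. Set $V=W\otimes_A\bar A$. The $A$-submodules $\m^jW$ form a finite filtration of $W$. Each quotient $\m^jW/\m^{j+1}W$ is a finite direct sum of copies of $K$, on which $U$ acts as $X$. It follows that $V$ is finite-dimensional over $k$, and that $\Tor_i^A(W,\bar A)=0$ for $i>0$. Therefore,
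\begin{equation}\label{eq:TorV}
\Tor_i^{\bar A}(V,k)\cong\Tor_i^A(W,k)\quad\text{for all }i.
\end{equation}

By the degrees in $G$, the graded ring $K/(z_1,\dots,z_{r^2-4})K$ vanishes in degrees greater than $2r-4$. So $K$ is generated over $k[z_1,\dots,z_{r^2-4}]$ by elements of degree at most $2r-4$. On $V$, the form $z_i(X)$ acts as the element $z_i(\xi)$ of $\m$. With the convention $\m^i=R$ for $i\le0$, one thus has
\[
(X)^jV\subseteq\m^{j-2r+4}V\quad\text{for all }j\ge0,
\]
where $(X)$ is the ideal generated by the entries of $X$. Since $U=X-\xi$, it follows that
\[
(U)^NV\subseteq\sum_{j=0}^N\m^{N-j}(X)^jV\subseteq\m^{N-2r+4}V.
\]
For $N=L+2r-4$ the right-hand side is zero. Hence $V$ is a module of finite length over the localization $P$ of $\bar A$ at the maximal ideal $(U)$, and (b) holds. Part (a) follows from \eqref{eq:TorW} and \eqref{eq:TorV}.
\end{proof}

\begin{proof}[Proof of Theorem B]
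Let $k\subseteq k'$ be a field extension. The ring $R\otimes_kk'$ is artinian, local with residue field $k'$, and faithfully flat over $R$. The formation of $\End_RM$, $\fa(\xi)$, and $I_{r-1}(\xi)$ commutes with this base change, and lengths are preserved. We may thus assume that $k$ is infinite.

Let $P$ and $V$ be as in Lemma~\ref{lem:diagonal}. There is an $R$-linear isomorphism
\[
V/\n V\cong R/I_{r-1}(\xi),
\]
and this module is not zero, as $r\ge2$. By Lemma~\ref{lem:formula} one has $\beta_1(V)-\beta_0(V)=\delta(\xi)$. Parts (a) and (c) now follow from the corresponding parts of Proposition~\ref{prp:regular}, applied with $c=4$ and $N=L+2r-4$.

To prove (b), let $y\in\m$ act on $V$. Proposition~\ref{prp:regular}(b) provides a monic polynomial $p\in P[t]$ of degree $\delta(\xi)$ with $p(y)V=0$. Its reduction $\bar p\in k[t]$ satisfies $\bar p(y)\in I_{r-1}(\xi)$. Write $\bar p=t^aq$ with $q(0)\ne0$ and $a\le\delta(\xi)$. The element $q(y)$ is a unit in $R$, so $y^a$ belongs to $I_{r-1}(\xi)$, and hence so does $y^{\delta(\xi)}$.
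\end{proof}

To draw a numerical conclusion from Theorem~B(b), one must know that the powers of $\m$ do not vanish too early. An elementary length count suffices.

\begin{lem}\label{lem:Loewy}
If $\ell(\End_RM)\le\ell(R)$, then $\m^{r-1}\ne0$.
\end{lem}

\begin{proof}
Let $Y$ be a finitely generated $R$-module, and let $\zeta$ be an $r\times r$ matrix with entries in $\m$. For each $j\ge0$ the matrix induces a map $(Y/\m^jY)^r\to(Y/\m^{j+1}Y)^r$. The cokernel of this map has length at least $r\,\ell(\m^jY/\m^{j+1}Y)$, and it is a quotient of the cokernel of $\zeta$ on $Y^r$. As $\m^L=0$, a suitable choice of $j$ gives
\[
\ell(\Coker(\zeta\colon Y^r\to Y^r))\ge r\,\ell(Y)/L.
\]
Apply this to $\xi$ acting on $R^r$, and then to the middle map in \eqref{eq:End}. The result is
\[
\ell(\End_RM)\ge r\,\ell(M)/L\ge r^2\,\ell(R)/L^2.
\]
Thus every $L$ with $\m^L=0$ satisfies $L\ge r$.
\end{proof}

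\section{The first two Bass numbers}
\label{sec:bass}

\noindent
The next result contains Theorem~A. Its hypothesis on endomorphisms is satisfied by every semidualizing module.

\begin{thm}\label{thm:cyclic}
Let $R$ be an artinian local ring that contains a field, with $\m^L=0$. Let $M$ be a finitely generated $R$-module such that the homothety map $R\to\End_RM$ is bijective, and assume that $r=\beta_0(M)$ is at least $2$. Let $\partial_2$ be the second differential in a minimal free resolution of $M$, and set
\[
\varepsilon=\ell\bigl(R/(\tr(M)+I_1(\partial_2))\bigr).
\]
If $\beta_1(M)\le\beta_0(M)$, then the following assertions hold.
\begin{enumerate}
\item[(a)] $\varepsilon\ge3$.
\item[(b)] $\varepsilon\ge r-1$, provided that $(r-2)!$ is invertible in $R$.
\item[(c)] $\ell(R/\m^{r-1})\le(L+2r-4)\,\varepsilon$.
\end{enumerate}
\end{thm}

\begin{proof}
Add zero columns, if necessary, to the minimal presentation matrix of $M$ to obtain an $r\times r$ matrix $\xi$ with entries in $\m$ and cokernel $M$. The hypothesis on $\End_RM$ gives $\delta(\xi)=\ell(R/\fa(\xi))$.

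Let $w$ be a row vector with $w\xi=0$, and let $\alpha$ be the matrix with $i$th row $w$ and all other rows zero. Then $\alpha\xi=0$, so $w_i=\Tr\alpha$ belongs to $\fa(\xi)$. The entries of these vectors $w$ generate $\tr(M)$. In the same way, the entries of every column vector $v$ with $\xi v=0$ belong to $\fa(\xi)$. Therefore $\fa(\xi)$ contains $\tr(M)+I_1(\partial_2)$, and one has
\[
\delta(\xi)\le\varepsilon.
\]
Parts (a) and (c) now follow from Theorem~B and the inclusion $I_{r-1}(\xi)\subseteq\m^{r-1}$.

In (b) we may assume $r\ge3$, in view of (a). Set $s=r-2$. By Lemma~\ref{lem:Loewy} and Nakayama's lemma, $\m^s$ is not contained in $\m^{s+1}$. The identity
\[
s!\,y_1\cdots y_s=\sum_{T\subseteq\{1,\dots,s\}}(-1)^{s-|T|}\Bigl(\sum_{i\in T}y_i\Bigr)^{s}
\]
shows that $\m^s$ is generated by $s$th powers of elements in $\m$. Hence there is an element $y\in\m$ with $y^s\notin\m^{r-1}$. On the other hand, Theorem~B(b) yields $y^{\delta(\xi)}\in\m^{r-1}$. Thus $\varepsilon\ge\delta(\xi)>s$.
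\end{proof}

\begin{proof}[Proof of Theorem A]
The canonical module $\omega$ has endomorphism ring $R$, and $\beta_i(\omega)=\mu^i(R)$ holds for all $i$. For $M=\omega$ one has $\varepsilon\le\res R$. If $\mu^1(R)\le\mu^0(R)$ held, then each condition in Theorem~A would contradict the corresponding part of Theorem~\ref{thm:cyclic}.
\end{proof}

In positive dimension, Theorem~A can be applied to an artinian reduction or at a generic point.

\begin{cor}\label{cor:CM}
Let $R$ be a non-Gorenstein Cohen--Macaulay local ring of dimension $d$ and type $r$ that contains $\mathbb{Q}$ and has a canonical module $\omega$. The inequality $\mu^{d+1}(R)>\mu^d(R)$ holds under each of the following conditions.
\begin{enumerate}
\item[(a)] Some system of parameters $\mathbf{x}$ satisfies
\[
\ell\bigl(R/(\tr(\omega)+(\mathbf{x}))\bigr)\le\max\{2,\,r-2\}.
\]
\item[(b)] Every minimal prime ideal $\p$ of $R$ satisfies
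\[
\res R_\p\le\max\{2,\,\mu^0(R_\p)-2\}.
\]
\end{enumerate}
\end{cor}

\begin{proof}
(a) The module $\omega/\mathbf{x}\omega$ is a canonical module for $R/(\mathbf{x})$, and it has the same Betti numbers as $\omega$. Its trace contains the image of $\tr(\omega)$. Now apply Theorem~A to $R/(\mathbf{x})$.

(b) If $R_\p$ is Gorenstein for every minimal prime $\p$, then the inequality is Kimura's theorem \cite[thm.~7.1]{Ki}. Otherwise, choose a minimal prime $\p$ such that $R_\p$ is not Gorenstein. A minimal presentation matrix of $\omega$ localizes to a presentation matrix of the canonical module $\omega_\p$ of $R_\p$. After a change of bases, the latter is the direct sum of a minimal presentation matrix and an identity matrix, with zero columns adjoined. Hence one has
\[
\beta_1(\omega)-\beta_0(\omega)\ge\beta_1(\omega_\p)-\beta_0(\omega_\p),
\]
and the right-hand side is positive by Theorem~A.
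\end{proof}

We close by saying where the argument stops.

\begin{rmk}
In the setting of Theorem~B, assume that $M$ is faithful. Then $\delta(\xi)\ge\ell(R/\fa(\xi))$ holds, with equality if and only if $\End_RM=R$. If this inequality were always strict, then the question of Jorgensen and Leuschke would have an affirmative answer for all rings that contain a field.

The module $V$ of Lemma~\ref{lem:diagonal} has $\beta_0(V)\ge\ell(R/\fa(\xi))$, so one might hope to bound $\beta_1(V)-\beta_0(V)$ from below by $\beta_0(V)$. No such bound holds for arbitrary modules of finite length. Over a regular ring of dimension four with infinite residue field, the cokernel of a general $b\times(b+3)$ matrix of linear forms has finite length and $\beta_1-\beta_0=3$, for every $b$. A complete solution along these lines must therefore use more of the structure of $V$ than Proposition~\ref{prp:regular} does.
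\end{rmk}

\end{document}
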